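\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\tori}{{\mathcal T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Klein bottles and Simon's conjecture for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

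\begin{abstract}
Let $G$ be a finitely generated group with $b_1(G)\leq 1$, or more generally with nonzero Alexander polynomial. We prove that, up to twisting along Klein bottles, only finitely many compact orientable $3$-manifolds $M$ with $b_1(M)=b_1(G)$ admit an epimorphism $G\to\pi_1(M)$. The twisting cannot be avoided, which answers a question of Agol and Liu in the negative. After twisting, the presentation length of $\pi_1(M)$ is bounded linearly by that of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ian Agol and Yi Liu settled Simon's conjecture by showing that a finitely generated group with $b_1=1$ has only finitely many knot groups among its quotients (\cite{AL}). We extend their theorem to all orientable $3$-manifolds and all Betti numbers, and make it quantitative.

Apart from covering spaces, our $3$-manifolds are compact, connected and orientable, with no spheres in the boundary. We write $\Delta_G$ for the multivariable Alexander polynomial of $G$. It is automatically nonzero when $b_1(G)\leq1$. A \emph{Klein twist} of $M$ is the result of regluing the neighborhoods of some disjoint embedded Klein bottles by Dehn twists along their rationally null-homologous slopes (Definition \ref{twist}). If $M$ contains no Klein bottle, its only Klein twist is $M$.

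\begin{theorem}\label{main}
Let $G$ be a finitely generated group with $\Delta_G\neq0$. There is a finite set of $3$-manifolds such that every $3$-manifold $M$ with $b_1(M)=b_1(G)$ which admits an epimorphism $G\twoheadrightarrow\pi_1(M)$ is a Klein twist of a member of the set. In particular, only finitely many such $M$ contain no Klein bottle.
\end{theorem}

\begin{cor}\label{cases}
A finitely generated group with $b_1=0$ maps onto the groups of only finitely many $\ZZ/2$-homology spheres. One with $b_1=1$ maps onto the groups of only finitely many knot complements in $\ZZ/2$-homology spheres. The group of an $n$-component link in $S^3$ with nonzero Alexander polynomial maps onto only finitely many $n$-component link groups.
\end{cor}

Indeed, a $\ZZ/2$-homology sphere contains no closed non-orientable surface. The finiteness comes from an inequality for the presentation length $\ell$.

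\begin{theorem}\label{linear}
There is a universal constant $C$ with the following property. If $G$ is finitely presented, $\Delta_G\neq0$, $b_1(M)=b_1(G)$, and $G$ maps onto $\pi_1(M)$, then some Klein twist $M'$ of $M$ satisfies
$$\ell(\pi_1(M'))\leq C\,\ell(G).$$
\end{theorem}

In particular, a knot group which is a quotient of a finitely presented group $G$ with $b_1(G)=1$ has presentation length at most $C\ell(G)$. The identity map shows that the linear order is optimal. Neither hypothesis of Theorem \ref{main} can be dropped (Example \ref{hypotheses}), and the Klein twists really occur: if $\Delta_{\pi_1(M)}\neq0$, one group $G$ as in the theorem maps onto the groups of all twists of $M$ along any given disjoint Klein bottles (Proposition \ref{converse}). Agol and Liu asked whether their theorem holds for knot complements in rational homology spheres (\cite[Question 10.4]{AL}, cf.\ \cite[Section 5]{BBRW}). The answer is no, even for irreducible complements (Example \ref{counter}), and by Theorem \ref{main} Klein twisting is the only reason. The same construction answers negatively the Betti number version of a question of Alan Reid, Shicheng Wang and Qing Zhou (\cite[Section 3, Question (D)]{RWZ}).

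Several cases of Theorem \ref{main} were known. Besides knots in $S^3$, the paper \cite{AL} covers hyperbolic rational homology spheres and hyperbolic knot complements in rational homology spheres. Christopher Leininger treated hyperbolic targets when $G$ is a fibered $3$-manifold group (\cite{Le}). For maps of nonzero degree, there are finiteness theorems of Michel Boileau, Hyam Rubinstein and Wang (\cite{BRW}) and of Liu (\cite{Liu}). More recently, Daniel Groves, Michael Hull and Hao Liang reduced the study of homomorphisms to $3$-manifold groups to finitely presented sources (\cite{GHL}), and Pablo S\'anchez-Peralta proved the genus part of Simon's problem (\cite{SP}).

Our proof starts as in \cite{AL}, which in turn builds on work of Daryl Cooper and Matthew White (\cite{Co,Wh}). We straighten a presentation complex in $M$ and bound the thick part of $M$ by drilling and an isoperimetric inequality (Section \ref{Sec-thick}). Dehn extensions, and the use of sparse boundary matrices to bound relative cycles, also come from \cite{AL}. What remains is to bound the way the thick parts are glued. Agol and Liu do this with the satellite structure of knots in $S^3$, which we replace by a duality argument. The presentation complex and the surfaces in $M$ span a lattice of relative cycles of bounded covolume, and the cocycles annihilating this lattice are, up to bounded index, coboundaries of a very restricted kind (Sections \ref{Sec-norm}, \ref{Sec-cycles}). These two facts bound the product of the sizes of all the gluings, and then the product of the Euler numbers (Section \ref{Sec-gluing}). Measuring gluings by covolumes along edges and at vertices is an idea of Liu (\cite{Liu}). The parameters left uncontrolled are changed at will by Klein twists (Section \ref{Sec-proof}).

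We use geometrization and its standard consequences freely, cf.\ \cite{AFW}. All constants implied by $O(\cdot)$ are universal.

\section{Klein twists}

\subsection{Tight epimorphisms}\label{Subsec-tight}
For a finitely generated group $G$, let $\FF$ be the field of fractions of the group ring of $H_1(G)/\mathrm{torsion}$, viewed as a $G$-module. The condition $\Delta_G\neq0$ means $H_1(G;\FF)=0$. It is trivially true if $b_1(G)=0$. If $b_1(G)>0$, it says that the Alexander matrix of a presentation with $n$ generators has rank $n-1$ over $\FF$. If $b_1(G)=1$, this rank is already attained when the variable is set to $1$.

\begin{definition}
An epimorphism $\phi:G\to H$ is \emph{tight} if $b_1(G)=b_1(H)$ and $H_1(G;\FF)=0$.
\end{definition}

If a tight epimorphism factors as $G\twoheadrightarrow G_1\twoheadrightarrow H$, then $G_1\to H$ is tight, because $H_1(G;\FF)\to H_1(G_1;\FF)$ is onto.

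\subsection{Twisting along Klein bottles}
The regular neighborhood $\nu$ of a Klein bottle in $M$ is a twisted $I$-bundle, with
$$\pi_1(\nu)=\langle a,k\mid aka^{-1}=k^{-1}\rangle,\qquad \pi_1(\partial\nu)=\langle a^2,k\rangle.$$
The kernel of $H_1(\partial\nu)\to H_1(\nu)$ is generated by $2k$.

\begin{definition}\label{twist}
To \emph{twist} along the Klein bottle is to cut out $\nu$ and reglue it by $k\mapsto k$, $a^2\mapsto a^2k^n$, for some $n\in\ZZ$. A \emph{Klein twist} of $M$ is a manifold obtained by twisting along each member of a finite, possibly empty, family of disjoint Klein bottles.
\end{definition}

Note that this relation is symmetric.

\begin{prop}\label{converse}
Suppose $\Delta_{\pi_1(M)}\neq0$, and fix disjoint Klein bottles in $M$. There is a finitely presented group $G$ with a tight epimorphism onto the group of every twist of $M$ along these Klein bottles.
\end{prop}

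\begin{proof}
Replace each neighborhood $\nu$ by a classifying space of
$$\langle a,k,w\mid [k,w]=1,\ aka^{-1}=k^{-1},\ awa^{-1}=w^{-1}\rangle,$$
attached along $\partial\nu$ by $k\mapsto k$, $a^2\mapsto a^2w$. Let $G$ be the fundamental group of the result. Adding a relation $w=k^n$ for each Klein bottle gives the group of the corresponding twist. This does not change $b_1$, since $k$ and $w$ are torsion in $H_1(G)$.

Let $c:G\to\FF$ be a crossed homomorphism. As $w$ acts trivially on $\FF$, we have $a\,c(w)=c(awa^{-1})=-c(w)$. Since $a$ acts by a monomial, $c(w)=0$. Hence $c$ descends to $\pi_1(M)$, and is principal. Thus $H^1(G;\FF)=0$, and dually $H_1(G;\FF)=0$.
\end{proof}

\subsection{Examples}
We use the following consequence of geometrization and of Johannson's theory (\cite{Jo}, \cite[Chapter 2]{AFW}):
\begin{itemize}
\item[(F)] Only finitely many $3$-manifolds with empty or toral boundary have a given fundamental group.
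\end{itemize}

\begin{example}\label{counter}
Let $Y$ be the Whitehead link complement, and let $\mu,\lambda$ be the meridian and longitude of one component. Let $M_n=Y\cup\nu$, glued by $\mu=k$ and $\lambda=a^2k^n$. Then $M_n$ is irreducible with torus boundary, and $H_1(M_n;\QQ)\cong\QQ$ is generated by the other meridian. So $M_n$ is a knot complement in a rational homology sphere. A homeomorphism $M_n\to M_{n'}$ preserves the JSJ decomposition, and the slope $a^2$, which generates the center of $\pi_1(\nu)$. The mapping class group of $Y$ is finite, so the $M_n$ have infinitely many homeomorphism types, and infinitely many fundamental groups by (F). By Proposition \ref{converse}, one finitely presented group $G$ with $b_1(G)=1$ maps onto all these groups. Using the figure-eight knot in place of the Whitehead link gives an example with $b_1(G)=0$ and closed aspherical $M_n$.

In both cases $G$ can be replaced by a hyperbolic $3$-manifold group. Build a $4$-dimensional handlebody from the generators of $G$ and a maximal set of relators that are linearly independent after abelianization. It has $b_2=0$, so its boundary $P$ has $b_1(P)=b_1(G)$, and $\pi_1(P)$ maps onto $G$. If $b_1=1$, remove from $P$ a hyperbolic knot which is nonzero in $H_1(P;\QQ)$ (\cite{My}). If $b_1=0$, use Kawauchi's theorem that some closed hyperbolic manifold maps to $P$ by a degree-one homology isomorphism (\cite[Proposition 1.3]{CM}).
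\end{example}

\begin{example}\label{hypotheses}
The Whitehead link group has $\Delta\neq0$ and maps onto infinitely many twist knot groups, so the equality of Betti numbers is needed. The free group of rank $2$ maps onto all two-component $2$-bridge link groups, so the condition $\Delta_G\neq0$ is needed.
\end{example}

\section{Presentation length and first reductions}

\subsection{Presentation length}
The \emph{presentation length} $\ell(G)$ is the least number of relators of length $3$ in a finite presentation of $G$ whose relators all have length at most $3$, cf.\ \cite[Subsection 3.1]{AL}. The \emph{size} of a presentation is the number of generators plus the total length of the relators. It is an upper bound for $\ell(G)$. By adding generators for successive squares, a power $x^n$ can be expressed at a cost of $O(\log(2+|n|))$ in size. Most of the paper is devoted to the following statement.

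\begin{prop}\label{prime}
Let $G$ be finitely presented, $M$ prime, and $\phi:G\to\pi_1(M)$ tight. Then $\partial M$ is a union of tori, and the group of some Klein twist of $M$ has a presentation of size $O(\ell(G)+1)$. If $\ell(G)=0$, then $\ell(\pi_1(M))=0$.
\end{prop}

Suppose that $\pi_1(M)$ is infinite, hence torsion-free. In a presentation realizing $\ell(G)$, we can repeatedly use the nontrivial relators of length at most $2$ to eliminate or kill generators, without losing $\phi$. We get an intermediate quotient of $G$ whose presentation complex $K$ has one vertex, $n$ edges and $\ell\leq\ell(G)$ triangles, and no other cells. Since $H_1(K;\FF)=0$, we have $\chi(K)\geq0$, that is,
\begin{equation}\label{rank}
n\leq\ell+1.
\end{equation}
Likewise $\chi(M)\geq0$ if $\partial M\neq\emptyset$, so $\partial M$ is a union of tori.

Now let $\ell(G)=0$. If $\pi_1(M)$ is infinite, it is cyclic by \eqref{rank}. If it is finite, then $G$ is a free product of copies of $\ZZ/2$. A finite $3$-manifold group has at most one involution, so $\pi_1(M)$ has order at most $2$. Thus only the size estimate in Proposition \ref{prime} remains to be proved.

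\subsection{Sparse matrices}
The \emph{covolume} of a discrete subgroup of $\RR^r$ is its Euclidean covolume in its own span. It is $1$ for the zero group, and at least $1$ for any subgroup of $\ZZ^r$. We write $|\cdot|_1$ for the sum of the absolute values of the coordinates. The next lemma refines \cite[Lemmas 3.4, 3.5]{AL}.

\begin{lemma}\label{sparse}
Let $A$ be an integer matrix with $n$ columns. Let $D$ be the product of the norms $|\cdot|_1$ of those columns whose norm is at least $3$.

\noindent(1) A finite subgroup of $\coker A$ or $\coker A^{\mathsf T}$ with $r$ generators has order at most $2^rD$.

\noindent(2) Let $Z=\ker A\subset\ZZ^n$, and let $T:Z\to\QQ^r$ be a homomorphism with $|Tz|_1\leq\sum w_i|z_i|$, where $w_i\geq0$. If $T(Z)$ has rank $u$, then
$$\covol T(Z)\leq 2^uD\exp\Big(\sum w_i\Big).$$
\end{lemma}

\begin{proof}
(1) The two cokernels have isomorphic torsion, so consider $\coker A$. The cokernel of the columns of norm at most $2$ is $\ZZ^p\oplus(\ZZ/2)^q$, and each standard basis vector maps to zero or to a standard generator up to sign. So the other columns project to vectors of no larger norm in $\ZZ^p$. The order of the torsion of their cokernel divides a nonzero minor, and is at most $D$. Thus the torsion of $\coker A$ has an elementary abelian $2$-subgroup of index at most $D$, and (1) follows.

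(2) If some $z\in\ker T$ has $z_i\neq0$, delete the $i$-th column. This replaces $T(Z)$ by a subgroup of finite index. So we may assume that $T$ is injective and $Z\cong\ZZ^u$. Regard the coordinates $z_i$ and the components $T_j$ as vectors in $\Hom(Z,\RR)=\RR^u$. For $u$-element index sets $I$ and $J$, let $z_I$ and $T_J$ be their determinants. If $z_I\neq0$, then $|z_I|$ is the order of the cokernel of the projection $Z\to\ZZ^I$. This cokernel is isomorphic to $\im A/\im A'\subset\coker A'$, where $A'$ consists of the columns not in $I$. Hence $|z_I|\leq2^uD$ by (1).

Comparing support functions, the hypothesis says that the zonotope $\sum_j[-T_j,T_j]$ is contained in $\sum_i[-w_iz_i,w_iz_i]$. The Cauchy--Binet formula and the formula for the volume of a zonotope give
$$\covol T(Z)\leq\sum_J|T_J|\leq\sum_I|z_I|\prod_{i\in I}w_i\leq2^uD\prod_i(1+w_i).\qedhere$$
\end{proof}

\subsection{Connected sums}
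The following lemma combines arguments of Delzant and Stallings (\cite{De,St}).

\begin{lemma}\label{sum}
Let $G$ be finitely presented, and let $G\to H_1*H_2$ be tight, with $H_1,H_2\neq1$. Then there are tight epimorphisms $G_i\to H_i$ with $\ell(G_1)+\ell(G_2)\leq\ell(G)$.
\end{lemma}

\begin{proof}
Join classifying spaces of $H_1$ and $H_2$ by an arc. Map a presentation complex realizing $\ell(G)$ to this space so that the preimage of the midpoint meets each $2$-cell in normal arcs. Collapse each component of the preimage to a point. We get a complex $L=L_1\cup L_2$, where $L_i$ maps to the $i$-th side and $P=L_1\cap L_2$ is finite. Its group is a quotient of $G$, and its $2$-cells are $\ell(G)$ triangles and some bigons.

Suppose $|P|>1$. By surjectivity, some path between distinct points of $P$ has trivial image. Choose one which is a product of as few paths in $L_1$ or $L_2$ as possible. By the normal form for free products, one factor has trivial image, and by minimality it is not a loop. Say it lies in $L_1$. Identify its endpoints, and attach a disk to $L_1$ along the resulting loop. This changes neither $\pi_1(L)$ nor the groups of the components of $L_1$. In $L_2$ it wedges two components together or adds a free factor $\ZZ$. Eventually $P$ is a point, and $\pi_1(L)=G_1*G_2$ with $G_i$ mapping onto $H_i$ and $\ell(G_1)+\ell(G_2)\leq\ell(G)$.

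The map $G_1*G_2\to H_1*H_2$ is tight. Hence $b_1(G_i)=b_1(H_i)$, and $H_1(G_i;\FF)=0$ by the Mayer--Vietoris sequence. Since $\FF$ is an extension of the field associated to $G_i$, the maps $G_i\to H_i$ are tight.
\end{proof}

\subsection{Virtually solvable targets}

\begin{lemma}\label{solvable}
Proposition \ref{prime} holds if $\pi_1(M)$ is virtually solvable.
\end{lemma}

\begin{proof}
With three exceptions, $M$ is closed. It is then Seifert fibered over an orbifold with $\chi\geq0$, or a torus bundle with Anosov monodromy, or a union of two twisted $I$-bundles (\cite[Section 1.11]{AFW}). The torsion of $H_1(M)$ has at most four generators. It is a quotient of the torsion of $H_1(G)$, hence isomorphic to a subgroup of it. So its order $t$ is at most $16\cdot3^{\ell(G)}$ by Lemma \ref{sparse}. It suffices to find, after twisting, a presentation with $O(1)$ generators and syllables, and with exponents $O(t)$. This is clear if $\pi_1(M)$ is cyclic.

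In the other Seifert cases, refiber prism manifolds over $\RR P^2$. Then the base lies in a finite list, or is $\RR P^2$ with one cone point of order $q$. In the latter case $H_1(M)$ is finite and maps onto $\ZZ/2q$, so $q\leq t$. Among the normalized Seifert invariants, only the integer obstruction $b$ is left to bound. For an orientable base, the Euler number is zero or has absolute value at most $t$, so $b=O(t)$. For a non-orientable base, twisting along the Klein bottle over a one-sided curve makes $b=0$.

An Anosov monodromy of trace $\tau$ has $t=|\tau-2|$. By the reduction theory of indefinite binary quadratic forms, it is conjugate to a matrix with entries $O(|\tau|)$.

Finally let $M=\nu_1\cup\nu_2$, and $q=|k_1\cdot k_2|$. If $q=0$, then $M$ is Seifert fibered. Otherwise $H_1(M)$ is finite, and its quotient by $k_1,k_2$ has order $4q$. Twisting along $\nu_1$ makes the coordinates of $k_2$ in the basis $(a_1^2,k_1)$ at most $q$ in absolute value. Twisting along $\nu_2$ then makes those of $a_2^2$ of order $O(q)$.
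\end{proof}

\emph{From here until the proof of Proposition \ref{prime} is complete, $M$ is irreducible, $\pi_1(M)$ is not virtually solvable, $K$ and $\ell$ are as in \eqref{rank}, and $\phi:G=\pi_1(K)\to\pi_1(M)$ is tight.} Thus $M$ is aspherical, its boundary consists of incompressible tori, and $\ell\geq1$.

\section{A bound of the thick part}\label{Sec-thick}

\subsection{A covering lemma}
By Scott's core theorem (\cite{Sc}), a nontrivial finitely generated subgroup $A$ of an aspherical $3$-manifold group is the group of a compact aspherical $3$-manifold, so $\chi(A)\leq0$. If $A$ is a non-abelian Kleinian group, equality holds only when $A$ has finite covolume.

Consider a connected space $X=Y\cup Z$. Here $Y$ is an aspherical $3$-manifold whose group is not virtually abelian, and $Z$ is attached along a union $\tori$ of boundary tori of $Y$ which are $\pi_1$-injective on both sides. We allow $Z$ to be empty or disconnected, and assume that the group of each component of $Z$ is that of an aspherical $3$-manifold with nonempty boundary. Call a subgroup of $\pi_1(Y)$ \emph{small} if it is abelian, and has nontrivial intersection with the stabilizer of at most one plane over $\tori$ in the universal cover of $Y$.

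\begin{lemma}\label{covering}
Suppose $\phi=j\circ g_*$, where $g:K\to X$ is transverse to $\tori$ and $j:\pi_1(X)\to\pi_1(M)$. For each component $K_u$ of $g^{-1}(Y)$, suppose that the image $A_u$ of $\pi_1(K_u)$ in $\pi_1(Y)$ is small or has $\chi(A_u)<0$. Then $j$ maps the group of some component of $Z$ onto $\pi_1(M)$.
\end{lemma}

\begin{proof}
Lift $K_u$ to the cover $Y_u\to Y$ corresponding to $A_u$, and glue each $Y_u$ to $K$ along this lift. The resulting space $K'$ maps to $X$, and $\pi_1(K)\to\pi_1(K')$ is onto. Let $E_u$ be the union of the finitely many components of $\partial Y_u$ met by $g^{-1}(\tori)$. The $E_u$ split $K'$ into the $Y_u$ and finitely many spaces mapping to $Z$. Replace the groups of the latter spaces by their images in the groups of the components of $Z$. We get a finite graph of finitely generated groups, whose edges are the components of the $E_u$. Its fundamental group $G_1$ is a quotient of $G$ through which $g_*$ factors. In particular, $G_1$ is non-abelian and $H_1(G_1;\FF)=0$.

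No $Y_u$ is compact with $\partial Y_u=E_u$, for then $A_u$ would be non-abelian with $\chi(A_u)=0$. Hence $H_3(Y_u,E_u;\FF)=0$. So $H_3(Y_u;\FF)=0$, and $H_2(E_u;\FF)\to H_2(Y_u;\FF)$ is injective. The other vertex groups have cohomological dimension at most $2$. By the Mayer--Vietoris sequence, $H_i(G_1;\FF)=0$ for $i\geq3$. Therefore $\chi(G_1)\geq0$.

Let $\mathcal S$ be a minimal invariant subtree of the Bass--Serre tree of $G_1$. Suppose the graph of groups $\mathcal S/G_1$ has $n_0$ trivial vertex groups and $n_1$ trivial edge groups. The other edge groups are $\ZZ$ or $\ZZ^2$, so
$$0\leq\chi(G_1)=n_0-n_1+\sum\chi(A),$$
summed over the nontrivial vertex groups. A trivial vertex has valence at least $2$, so $n_0\leq n_1$. If $n_0=n_1>0$, the graph is a circle of trivial groups and $G_1\cong\ZZ$, which is impossible. It follows that all edge groups are nontrivial and all vertex groups have $\chi=0$.

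Thus the $Y$-vertices of $\mathcal S$ have small groups, and $\mathcal S$ is not a single such vertex. Under the equivariant map from $\mathcal S$ to the Bass--Serre tree of $X$, all the edges at a $Y$-vertex have the same image, by smallness. Hence all the $Z$-vertices of $\mathcal S$ have the same image, which is fixed by $G_1$. So $g_*(G)$ is conjugate into the group of a component of $Z$.
\end{proof}

\subsection{Straightening}
Let $W\subset M$ be the union of the JSJ pieces which are twisted $I$-bundles over the Klein bottle, and of product neighborhoods of the JSJ tori not bounding such pieces. A \emph{piece} will mean a component $J$ of the closure of $M-W$. It is hyperbolic, or Seifert fibered over an orbifold with $\chi<0$. We write $h$ for the regular fiber. Fibers do not match across a product component of $W$, and are different from the slopes $a^2$ and $k$ of a twisted component. The lifts of the pieces and of the components of $W$ to the universal cover $\tilde M$ are the vertices of a bipartite tree $\mathfrak T$.

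Let $\hat J$ be the interior of $J$, or of its base orbifold, with a complete hyperbolic metric of finite volume. Let $p:J\to\hat J$ be the identification with, or the fibration over, a truncation of $\hat J$. The depth of truncation will be chosen shortly. Fix a Margulis constant for $\HH^2$ and $\HH^3$. Call a component of the thin part of $\hat J$ \emph{deep} if it is a cusp facing $W$, a $3$-dimensional tube of radius at least $3$, or a neighborhood of a cone point of radius at least $3$. The other cone points have bounded order. For $s\in[1,2]$, let $U_s$ be the set of points of the deep components at distance at least $s$ from their boundaries.

Send the vertex of $K$ to a point in a piece, away from the deep components. Then $\phi$ determines an equivariant map from the vertices of the universal cover $\tilde K$ to $\tilde M$. For an image point $x$ and a lifted piece $\tilde J$, define a point $x_{\tilde J}$ in the compactified hyperbolic space covering $\hat J$ as follows. If $x\in\tilde J$, it is $p(x)$. Otherwise it is the parabolic point of the boundary plane of $\tilde J$ facing $x$. The vertices of a simplex $\sigma$ of $\tilde K$ thus span a geodesic simplex $\sigma_{\tilde J}$, possibly degenerate. It is a single ideal point unless $\tilde J$ belongs to the subtree of $\mathfrak T$ spanned by the vertices of $\sigma$. If $\sigma$ is a triangle, $\sigma_{\tilde J}$ is degenerate unless $\tilde J$ is their median. So the geodesic simplices have total area at most $\pi\ell$, modulo $G$.

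Truncate so deeply that these simplices enter the removed horoballs only at their own ideal vertices. Cut each $\sigma$ along normal arcs (points, if $\sigma$ is an edge) into one region for each vertex of its subtree. Map the region of $\tilde J$ onto the truncated $\sigma_{\tilde J}$, as the restriction of an affine map in the projective model. If $J$ is Seifert fibered, lift this through the $\RR$-bundle $p$. Map the other regions into the corresponding lifts of components of $W$, which are contractible. Doing this equivariantly, first on edges and then on triangles, gives a map $f:K\to M$ inducing $\phi$. We write $K_A=f^{-1}(A)$.

By the coarea formula and Sard's theorem, we can fix $s$ so that the geodesic simplices are transverse to $\partial U_s$, and meet it in curves of total length $O(\ell)$. Define
$$V=W\cup p^{-1}(U_s),\qquad N=\overline{M-V}.$$
The components of $V$ are solid tori, thickened tori and twisted $I$-bundles. There is one component $N_J$ of $N$ in each piece, and $\partial M\subset N$.

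Call $N'\subset M$ a \emph{block} if it is a union of some components of $N$ and some of the solid tori of $V$ adjacent to them.

\begin{lemma}\label{cells}
For a block $N'$, the pair $(K,K_{N'})$ has a relative cell structure in which every column of the boundary matrix $\partial_2$ has norm at most $3$, and at most $\ell$ columns have norm $3$.
\end{lemma}

\begin{proof}
Let $\tilde R$ be a lift of a component of $\overline{M-N'}$. Since $\mathfrak T$ is a tree, $\tilde R$ meets each lifted piece in the preimage of a single convex set, possibly empty or everything. If it meets two lifted pieces, it contains everything between them and the horoballs facing that part of $\tilde M$. It follows from the construction that the preimage of $\tilde R$ meets each edge of $\tilde K$ in at most one interval, and each triangle in at most one disk. These are the $1$-cells and $2$-cells, and each disk has at most three $1$-cells in its boundary. Finally, a triangle cannot contain two disjoint disks which both meet all three sides, as $K_{3,3}$ is not planar.
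\end{proof}

\subsection{The size of the pieces}

\begin{prop}\label{volume}
The hyperbolic pieces have total volume at most $\pi\ell$. The sum of $|\chi(\hat J)|$ over the Seifert pieces is $O(\ell)$.
\end{prop}

\begin{proof}
For the volume we follow \cite[Section 4]{AL}. We claim that each component of $M-f(K)$ has abelian image in $\pi_1(M)$. If not, it contains a connected graph $\Lambda$ with non-abelian image. The exterior $X$ of $\Lambda$ is irreducible, since $\Lambda$ lies in no ball. Remove from $X$ the neighborhoods of a maximal family of disjoint non-parallel incompressible tori. Let $Y$ be the component adjacent to $\Lambda$, and $Z=\overline{X-Y}$. Then $Y$ is atoroidal with a boundary component of genus at least $2$, so it is hyperbolic of infinite volume. Every finitely generated subgroup of $\pi_1(Y)$ is therefore small or has $\chi<0$.

By Lemma \ref{covering}, the group of some component $Z_0$ of $Z$ maps onto $\pi_1(M)$. So the preimage of $Z_0$ in $\tilde M$ is connected. As $\tilde M$ is simply connected, each complementary component of this preimage has connected frontier, which covers a torus. The stabilizers of these components are thus abelian. This contradicts the choice of $\Lambda$, and proves the claim.

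A torsion-free abelian Kleinian group fixes a point at infinity. The gradient of a Busemann function then gives a unit vector field of divergence $2$ on each component of $J-f(K)$, for $J$ hyperbolic. By the divergence theorem,
$$2\sum\Vol(J)\leq2\pi\ell+\sum\Area(\partial J).$$
The truncation can be taken arbitrarily deep, so the first assertion follows.

Richard Weidmann proved that a minimal $k$-acylindrical splitting of a non-cyclic freely indecomposable group of rank $r$ has at most $1+2k(r-1)$ vertices (\cite{We}). The action on $\mathfrak T$ is minimal. It is $4$-acylindrical, because a nontrivial element fixing two edges at a piece is a power of its fiber, and neighboring fibers are independent. By \eqref{rank}, $\pi_1(M)$ has rank at most $\ell+1$. So the quotient graph has $O(\ell)$ vertices and edges. Also $\partial M$ has at most $b_1(M)\leq\ell+1$ components.

Cap off the base orbifolds with disks. Then $\pi_1(M)$ maps onto the free product of the groups of the resulting closed orbifolds, so their ranks sum to at most $\ell+1$ by Grushko's theorem. For a closed $2$-orbifold, $-\chi$ is at most the rank; in the hyperbolic case, apply Schreier's inequality to a surface subgroup of finite index. Removing the $O(\ell)$ disks gives the second assertion.
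\end{proof}

A hyperbolic $2$-orbifold has $O(|\chi|)$ cusps, cone points, handles and crosscaps. So there are $O(\ell)$ of these in all.

\subsection{Coordinates}
We put integer coordinates on the homology of each torus $T\subset\partial V$. If $T$ lies in a hyperbolic piece, we take the two coordinates in a shortest basis for its flat metric. If $T$ lies in a Seifert piece, we take the single coordinate $c\mapsto c\cdot h$. Let $m=m_1+m_2$ be the number of coordinates, where $m_1$ are of the first kind and $m_2$ of the second. The same coordinates apply to the parallel tori over $\partial U_{s'}$, for $s'\in[1,2]$.

\begin{lemma}\label{coordinates}
(1) $m=O(\ell)$.

\noindent(2) A $1$-cycle over $\partial U_{s'}$ whose image under $p$ has length $L$ has a coordinate vector of norm $|\cdot|_1$ at most $O(L)$.

\noindent(3) The groups of the hyperbolic $N_J$ are the groups of triangular $2$-complexes with $O(\ell)$ cells in all. The chosen basis of each torus of $\partial V$ in $N_J$ is represented by two edge loops at a common vertex, and all these loops have total length $O(\ell)$.
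\end{lemma}

\begin{proof}
Shrink the thin cusps facing $\partial M$ by distance $1$ and cut them off the hyperbolic $N_J$. The resulting manifolds have uniformly bounded geometry. Indeed, they lie within distance $3$ of the thick part, their boundaries have principal curvatures between $\tanh1$ and $\coth1$ in absolute value, and there are embedded boundary collars of width $1$. The boundary tori have systole bounded below, and total area $O(\ell)$ by Proposition \ref{volume}. So there are $O(\ell)$ of them, their shortest bases have total length $O(\ell)$, and the dual constant $1$-forms have bounded norm. In the Seifert bases, the circles of $\partial U_{s'}$ have length bounded below. This proves (1) and (2).

For (3), choose a small universal $\delta>0$ so that loops of length at most $10\delta$ are null-homotopic in these manifolds. Take a maximal $\delta$-separated set for the path metric, containing a point of each boundary torus. Join points at distance at most $3\delta$, and fill in all triangles. The usual subdivision argument shows that this complex has the right fundamental group, and that a loop of length $L$ at a vertex is represented by an edge loop of length $O(1+L)$. By volume comparison, the complex has $O(\ell)$ vertices and bounded valence.
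\end{proof}

Let $\Gamma=H_2(M,N)=\bigoplus_RH_2(R,\partial R)$, where $R$ runs over the components of $V$. Taking the coordinates of the boundary defines
$$\kappa:\Gamma\to\ZZ^m.$$
For a block $N'$, the group $H_2(M,N\cup N')$ is the summand of $\Gamma$ given by the $R$ not contained in $N'$. We also write $\kappa$ for the composition $H_2(M,N')\to H_2(M,N\cup N')\to\ZZ^m$.

\section{A bound of the Thurston norm}\label{Sec-norm}

By tightness, $H^1(M)=H^1(K)$. Let $n_e$ be the number of occurrences of the edge $e$ in the triangles of $K$, so that $\sum n_e=3\ell$. For $\psi\in H^1(M)$, put $\|\psi\|=\sum_en_e|\psi(e)|$, a variant of Turaev's norm (\cite{Tu}). Let $x_M$ be the Thurston norm. For maps between $3$-manifolds, a sharp inequality of the following kind is proved in \cite{SP}. We start from the same theorem of Friedl and L\"uck, and then use compact cores in place of division rings.

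\begin{prop}\label{norm}
For all $\psi\in H^1(M)$, $x_M(\psi)\leq\frac32\|\psi\|$.
\end{prop}

\begin{proof}
For primitive $\psi$, let $K_\psi$ be the associated infinite cyclic cover. If $\psi$ avoids finitely many hyperplanes, a nonzero $(n-1)$-minor of the Alexander matrix stays nonzero under $\psi$, so $H_1(K_\psi;\QQ)$ is finite dimensional. By homogeneity and continuity it suffices to treat such $\psi$.

Represent $\psi$ by a map $K\to\RR/\ZZ$ which sends the vertex to $0$ and is affine on cells. The preimage $\tau$ of $\frac12$ is a graph with $\frac12\|\psi\|$ edges. A lift of $\tau$ divides $K_\psi$ into two sides. The group $H_1(K_\psi;\QQ)$ is carried by a compact set, which can be translated into either side. By the Mayer--Vietoris sequence it is carried by $\tau$, so $b_1(K_\psi)\leq b_1(\tau)$. By the same sequence, the part of $K_\psi$ between two lifts of $\tau$ has first Betti number at most $b_1(K_\psi)+2b_1(\tau)\leq\frac32\|\psi\|$. Exhausting $K_\psi$ by components of such parts and applying $\phi$, we express $A=\ker(\psi:\pi_1(M)\to\ZZ)$ as an increasing union of nontrivial finitely generated groups $A_i$ with $b_1(A_i)\leq\frac32\|\psi\|$.

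Each $A_i$ is the group of a compact aspherical $3$-manifold with boundary. By \cite[Theorem 0.1]{LL}, its first $L^2$-Betti number is $-\chi(A_i)$, which is at most $b_1(A_i)$. Homology commutes with direct limits, so $b_1^{(2)}(A)\leq\sup_ib_1^{(2)}(A_i)$ by the cofinality and induction properties of the von Neumann dimension (\cite[Chapter 6]{Lu}). Finally, Friedl and L\"uck show that $x_M(\psi)=-\chi^{(2)}(A)$ for primitive $\psi$, when $M$ is aspherical with empty or toral boundary and is not a solid torus (\cite[Theorem 0.2 and Section 2.2]{FL}). As $A$ has cohomological dimension at most $2$, this is at most $b_1^{(2)}(A)$.
\end{proof}

\begin{lemma}\label{surfaces}
The image $z_\psi\in\Gamma$ of the class in $H_2(M,\partial M)$ dual to $\psi$ satisfies $|\kappa(z_\psi)|_1=O(\|\psi\|)$.
\end{lemma}

\begin{proof}
An incompressible norm-minimizing surface can be made to meet $\partial W$ in essential curves, so $\sum_Jx_J(\psi|_J)\leq x_M(\psi)$. By Proposition \ref{norm}, it suffices to bound the coordinates in each piece $J$ by $O(x_J(\psi|_J))$. On a torus $T\subset\partial V$, the boundary of $z_\psi$ is dual to $\psi|_T$.

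If $J$ is Seifert fibered, there are $O(|\chi(\hat J)|)$ coordinates, each equal to $\pm\psi(h)$. Moreover $x_J(\psi|_J)=|\chi(\hat J)\,\psi(h)|$, since essential surfaces are horizontal or vertical. If $J$ is hyperbolic, realize an essential norm-minimizing surface as a pleated surface in $\hat J$, of area $2\pi x_J(\psi|_J)$ (\cite{Th}). By the coarea formula, it meets some $\partial U_{s'}$ in a cycle of length $O(x_J(\psi|_J))$. Now apply Lemma \ref{coordinates}(2).
\end{proof}

\section{Relative cycles and cocycles}\label{Sec-cycles}

For a block $N'\supset\partial M$, let $\Theta(N')\subset H_2(M,N')$ be the subgroup generated by the images of $H_2(K,K_{N'})$ and $H_2(M,\partial M)$. In this section we control both this subgroup and its annihilator.

\subsection{The lattice of cycles}

\begin{prop}\label{cycles}
If $T:H_2(M,N')\to\QQ^r$ is a homomorphism with $|Tz|_1\leq2|\kappa(z)|_1$ for all $z$, then $\covol T(\Theta(N'))\leq e^{O(\ell)}$.
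\end{prop}

\begin{proof}
The group $H_2(K,K_{N'})$ is the kernel of the matrix $\partial_2$ of Lemma \ref{cells}. The group $H_2(M,\partial M)\cong H^1(K)$ is the kernel of the coboundary matrix $\delta:C^1(K)\to C^2(K)$. The column of $\delta$ indexed by $e$ has norm at most $n_e\leq3^{n_e/3}$. So Lemma \ref{sparse} applies to $A=\partial_2\oplus\delta$ with $D\leq9^\ell$.

Give a $2$-cell of $(K,K_{N'})$ a weight proportional to the length, measured through $p\circ f$, of its intersection with $K_{\partial V}$. Give an edge $e$ of $K$ a weight proportional to $n_e$. By Lemmas \ref{coordinates}(2) and \ref{surfaces}, the hypothesis of Lemma \ref{sparse}(2) holds for a universal constant of proportionality. The weights sum to $O(\ell)$. Since $T$ factors through $\kappa$, the rank of its image is at most $m=O(\ell)$.
\end{proof}

\subsection{The annihilator}
Say that a solid torus $R$ of $V$ is \emph{missed} if $H_2(K_R,K_{\partial R})\to H_2(R,\partial R)$ is zero. Let $Y_J$ be the union of $N_J$ and the solid tori in $J$ which are not missed.

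\begin{lemma}\label{full}
Suppose $\alpha\in H^1(Y_J)$ pulls back to zero on $K_{Y_J}$. If $J$ is hyperbolic, then $\alpha=0$. If $J$ is Seifert fibered, then $\alpha(h)=0$.
\end{lemma}

\begin{proof}
We use a form of the Dehn extension of \cite{AL}. For a missed solid torus $R\subset J$, choose $\theta:\partial R\to S^1$ of degree one on the meridian. The class of $\theta\circ f$ has torsion coboundary in $H^2(K_R,K_{\partial R})$. So $\theta^q\circ f$ extends over $K_R$ for some $q>0$. Replace $R$ by $R\times S^1$, attached along $\partial R$ by $x\mapsto(x,\theta(x)^q)$, which is $\pi_1$-injective. Doing this for every missed $R\subset J$ gives a space $X=Y_J\cup Z$ as in Lemma \ref{covering}, and $f$ lifts through the projection $X\to M$.

No component of $Z$ has a group mapping onto $\pi_1(M)$. The new components have cyclic image, and the others are separated from the non-abelian piece $J$ by incompressible tori. By Lemma \ref{covering}, some $A_u\subset\pi_1(Y_J)$ is not small and has $\chi(A_u)=0$. By hypothesis $\alpha$ vanishes on $A_u$.

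If $J$ is hyperbolic, $Y_J$ is the complement of disjoint simple closed geodesics, so it is hyperbolic of finite volume (cf.\ \cite{Ko}). Its abelian subgroups are small. Hence $A_u$ has finite index, and $\alpha=0$. If $J$ is Seifert fibered, a finitely generated subgroup containing no nontrivial power of $h$ embeds in the base orbifold group of $Y_J$ as the group of a hyperbolic surface. It then has $\chi<0$, or is cyclic and so small. Hence $A_u$ contains a nontrivial power of $h$, and $\alpha(h)=0$.
\end{proof}

\begin{prop}\label{cocycles}
Let $N'\supset\partial M$ be a union of some of the $Y_J$. Let $L$ be a free abelian group of rank $r$, and let $\lambda:L\to H^2(M,N')$ be a homomorphism whose values annihilate $\Theta(N')$. Then there is a subgroup $L'\subset L$ of index at most $2^r3^\ell$ such that, for every $x\in L'$,
$$\lambda(x)=\delta\alpha$$
for some $\alpha\in H^1(N')$ which vanishes on the hyperbolic components of $N'$ and on the fibers of the Seifert components.
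\end{prop}

\begin{proof}
The class $f^*\lambda(x)$ annihilates $H_2(K,K_{N'})$, so it is torsion in $H^2(K,K_{N'})=\coker\partial_2^{\mathsf T}$. By Lemmas \ref{sparse}(1) and \ref{cells}, $L'=\ker(f^*\lambda)$ has index at most $2^r3^\ell$.

Let $x\in L'$. The image of $\lambda(x)$ in $H^2(M)$ annihilates $H_2(M)$, so it lies in $\mathrm{Ext}(H_1(M),\ZZ)$. The map $f^*$ is injective on this group, because $H_1(K)\to H_1(M)$ is onto with finite kernel. So the image is zero, and $\lambda(x)=\delta\alpha_0$ for some $\alpha_0\in H^1(N')$. Now $\delta f^*\alpha_0=0$, so $f^*\alpha_0$ extends to a class in $H^1(K)$. This class is $f^*\beta$ for some $\beta\in H^1(M)$. Apply Lemma \ref{full} to $\alpha=\alpha_0-\beta|_{N'}$.
\end{proof}

\section{Bounds of the gluing data}\label{Sec-gluing}

\subsection{Gluings along the thin part}
We define a number $\omega(R)\geq1$ for each component $R$ of $V$. On a torus in a hyperbolic piece, $|\cdot|$ denotes the Euclidean norm of the coordinates.
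\begin{itemize}
\item If $R$ is a solid torus or a twisted $I$-bundle, let $\zeta$ be its meridian or the class $2k$, respectively. Put $\omega(R)=|\zeta|$ if the adjacent piece is hyperbolic, and $\omega(R)=|\zeta\cdot h|$ otherwise.
\item If $R$ is a thickened torus with two hyperbolic sides, and $A$ is the gluing matrix, put $\omega(R)=\det(1+A^{\mathsf T}A)^{1/2}$. This bounds the entries of $A$.
\item If $R$ has one hyperbolic side, and one Seifert side with fiber $h$, put $\omega(R)=|h|$.
\item If $R$ has two Seifert sides, with fibers $h$ and $h'$, put $\omega(R)=|h\cdot h'|$.
\end{itemize}

\begin{prop}\label{edges}
$\prod_R\omega(R)\leq e^{O(\ell)}$.
\end{prop}

\begin{proof}
Since the fibers do not match, $\kappa$ is injective, and we regard $\Gamma$ as a subgroup of $\ZZ^m$. Let $\rho:\Gamma\to\ZZ^{m_2}$ be the projection to the Seifert coordinates, and $\Gamma_0=\ker\rho$. Everything splits orthogonally over the components $R$, and inspection of the cases gives
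\begin{equation}\label{product}
\prod_R\omega(R)=\covol(\Gamma_0)\,[\ZZ^{m_2}:\rho(\Gamma)].
\end{equation}
Let $\Theta$ be the saturation of $\Theta(N)$ in $\Gamma$, and let $\Theta^\perp\subset\Hom(\Gamma,\ZZ)$ be its annihilator. By Proposition \ref{cycles}, $\covol\Theta\leq e^{O(\ell)}$.

Let $N'$ be the union of all the $Y_J$. The lattice $\Theta$ contains the summand of each solid torus which is not missed. So $\Theta^\perp$ consists of functionals on $H_2(M,N')$, and these annihilate $\Theta(N')$. Lift them to $H^2(M,N')$ by a splitting of the universal coefficient sequence, and apply Proposition \ref{cocycles}. A class $\alpha$ as in that proposition restricts to zero on the hyperbolic tori, and to an integer multiple of the coordinate on each Seifert torus. So the functional $\delta\alpha$ lies in the image of $\rho^*:\Hom(\ZZ^{m_2},\ZZ)\to\Hom(\Gamma,\ZZ)$. Therefore
$$i=[\Theta^\perp:\Theta^\perp\cap\im\rho^*]\leq2^m3^\ell.$$
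In particular $\Theta^\perp$ annihilates $\Gamma_0$, so $\Gamma_0\subset\Theta$.

Let $\Xi$ be the saturation of $\rho(\Theta)$ in $\ZZ^{m_2}$. The induced map $\Gamma/\Theta\to\ZZ^{m_2}/\Xi$ is injective with finite cokernel. Its dual has image $\Theta^\perp\cap\im\rho^*$, so the cokernel has order $i$. Thus
$$[\ZZ^{m_2}:\rho(\Gamma)]=i\,[\Xi:\rho(\Theta)]\leq i\,\covol\rho(\Theta).$$
As $\rho$ is the restriction of an orthogonal projection, $\covol(\Gamma_0)\covol\rho(\Theta)\leq\covol\Theta$. So \eqref{product} is at most $i\,\covol\Theta\leq e^{O(\ell)}$.
\end{proof}

\subsection{Euler numbers}
Index the Seifert pieces as $J_v$, with fibers $h_v$. Let $X_v$ be $J_v$ with fibered neighborhoods of all singular fibers and of one regular fiber removed. It is a circle bundle over a surface $F_v$ with $r_v\geq1$ boundary circles, and $\sum r_v=O(\ell)$.

Each boundary torus $T_j$ of $X_v$ has a preferred line in $H_1(T_j;\QQ)$, transverse to $h_v$, which depends on what lies beyond $T_j$. For a solid torus, it is spanned by the meridian. For a twisted $I$-bundle, it is spanned by $k$. For a Seifert piece, it is spanned by the fiber of that piece. For a hyperbolic piece, it is the orthogonal complement of $h_v$ in the coordinates of that piece. Let $\sigma_j$ be the vector on this line which projects to the oriented boundary circle of $F_v$.

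Call $v$ \emph{interior} if $F_v$ is orientable and $J_v$ is disjoint from $\partial M$. In that case, orient $X_v=F_v\times S^1$ compatibly with $M$, and define the \emph{Euler number} $e_v\in\QQ$ by
$$\sum_j\sigma_j=e_vh_v\quad\text{in }H_1(X_v;\QQ).$$

\begin{prop}\label{vertices}
The product of $1+|e_v|$ over the interior $v$ is at most $e^{O(\ell)}$.
\end{prop}

\begin{proof}
Let $S$ be the set of interior $v$ with $|e_v|\geq2r_v$. Since $\sum r_v=O(\ell)$, it suffices to bound $\prod_{v\in S}|e_v|$. Let $N'$ be the union of the $Y_J$ over all pieces not indexed by $S$, and $V'=\overline{M-N'}$.

Consider an integral $2$-chain in $V'$, transverse to the tori, whose boundary modulo $\partial V'$ is $-\sum_{v\in S}x_vh_v$. Its part in $X_v$, for $v\in S$, has boundary classes $c_j\in H_1(T_j)$ with $\sum c_j=x_vh_v$ in $H_1(X_v)$. Projecting to $H_1(F_v)$ shows that $c_j=d_v\sigma_j+t_jh_v$, with an integer $d_v$ independent of $j$. Hence
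\begin{equation}\label{euler}
x_v=e_vd_v+\sum_jt_j.
\end{equation}
If $T_j$ bounds a solid torus or a twisted $I$-bundle, then $t_j=0$. If it faces a Seifert piece $J_w$, then $t_j=(c_j\cdot h_w)/(h_v\cdot h_w)$. If it faces a hyperbolic piece, then $|t_j|\leq|c_j|$. We use \eqref{euler} in two ways.

First take $x=0$. We get a homomorphism $d:H_2(M,N')\to\ZZ^S$, given by intersection with the fibers, and
\begin{equation}\label{degree}
\sum_{v\in S}|e_vd_v(z)|\leq|\kappa(z)|_1.
\end{equation}

Secondly, suppose that the boundary of the chain on $\partial V'$ is null-homologous on the hyperbolic tori, and a multiple of the fiber of $N'$ on each Seifert torus. Then $t_j=0$, unless $T_j$ faces some $J_w$ with $w\in S$. In that case $t_j=\pm d_w/|h_v\cdot h_w|$, with a sign depending only on $T_j$. So \eqref{euler} reads $x=Bd$, where $B$ is a fixed rational matrix, and the row of $B-\mathrm{diag}(e_v)$ indexed by $v$ has norm at most $r_v\leq\frac12|e_v|$. The eigenvalues of $\mathrm{diag}(e_v)^{-1}B$ have modulus at least $\frac12$, so
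\begin{equation}\label{dominant}
|\det B|\geq2^{-|S|}\prod_{v\in S}|e_v|.
\end{equation}

Let $\Lambda$ be the saturation of $d(\Theta(N'))$ in $\ZZ^S$, and let $L\subset\ZZ^S$ be its orthogonal lattice. Then $\covol L=\covol\Lambda$. By \eqref{degree}, $|B^{\mathsf T}d(z)|_1\leq2|\kappa(z)|_1$. So Proposition \ref{cycles} gives
$$\covol(B^{\mathsf T}\Lambda)\leq e^{O(\ell)}.$$
For $x\in L$, let $\lambda(x)\in H^2(M,N')=H^2(V',\partial V')$ be the Lefschetz dual of $\sum x_vh_v$. It annihilates $\Theta(N')$. Let $L'$ be given by Proposition \ref{cocycles}. Under duality, $\delta:H^1(\partial V')\to H^2(V',\partial V')$ is the map $H_1(\partial V')\to H_1(V')$. So for $x\in L'$, the cycle $\sum x_vh_v$ is integrally homologous in $V'$ to a combination of fibers of $N'$ lying on $\partial V'$. By the second use of \eqref{euler}, $B^{-1}L'\subset\ZZ^S$.

Let $P=B^{-1}(L\otimes\RR)$, which is the orthogonal complement of $B^{\mathsf T}\Lambda$. Then $|\det B|$ is the product of the Jacobians of $B:P\to L\otimes\RR$ and of the induced map on the quotients of $\RR^S$. The adjoint of the latter map is $B^{\mathsf T}$ restricted to $\Lambda\otimes\RR$. Therefore
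$$|\det B|=\frac{\covol L'}{\covol(B^{-1}L')}\cdot\frac{\covol(B^{\mathsf T}\Lambda)}{\covol\Lambda}\leq[L:L']\,\covol(B^{\mathsf T}\Lambda)\leq e^{O(\ell)}.$$
Together with \eqref{dominant}, this proves the proposition.
\end{proof}

\section{Assembling a presentation}\label{Sec-proof}

\begin{proof}[Proof of Proposition \ref{prime}]
By Lemma \ref{solvable}, we may keep the standing assumptions. We build a $2$-complex for the group of a Klein twist of $M$, in which the number of cells and the total length of the attaching maps are $O(\ell)$. Collapsing a maximal tree then gives the presentation.

For the hyperbolic $N_J$, take the complexes and peripheral bases of Lemma \ref{coordinates}(3). On each boundary torus $T_j\not\subset\partial M$ of $X_v$, choose an integral class $s_j\in\sigma_j+[-\frac12,\frac12]h_v$, and use the basis $(s_j,h_v)$. On tori in $\partial M$, choose any section $s_j$. Then $\pi_1(X_v)$ has the standard presentation, in which each generator commutes with or inverts $h_v$, and
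$$\prod[a_i,b_i]\prod s_j=h_v^{n_v}\qquad\text{or}\qquad\prod a_i^2\prod s_j=h_v^{n_v}.$$
If $v$ is interior, then $|n_v|\leq|e_v|+r_v$. If $J_v$ meets $\partial M$, we make $n_v=0$ by changing a section on $\partial M$. If $F_v$ is non-orientable, we make $n_v=0$ by twisting along the Klein bottle over the curve $a_1$. By Propositions \ref{volume} and \ref{vertices}, and repeated squaring, these presentations have total size $O(\ell)$.

Each solid torus, thickened torus and twisted $I$-bundle now contributes $O(1)$ cells, attached along words with $O(1)$ syllables in the peripheral bases. The solid tori which are not components of $V$ give bounded exponents, since their cone orders are bounded. We claim that a component $R$ of $V$ gives exponents $O(\omega(R))$.

On a Seifert torus, an integral class $q\sigma_j$ has coordinates at most $|q|$ in the basis $(s_j,h_v)$. This and the definition of $\omega$ take care of meridians, of the slopes $k$, and of gluings between hyperbolic pieces. Between Seifert pieces, the neighboring fiber is $h'=\pm\omega(R)\sigma_j$, and the neighboring section differs from $\pm h_v/\omega(R)$ by at most half of $h'$. Between a Seifert piece and a hyperbolic piece, $|\sigma_j|=1/|h_v|$, so $|s_j|\leq2|h_v|$. Finally, let $R$ be a twisted I-bundle. The class $a^2$ completes $k$ to a basis, and twisting along $R$ changes it by an arbitrary multiple of $k$. So after twisting it also has coordinates $O(\omega(R))$. This proves the claim.

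By Proposition \ref{edges}, these cells cost $O(\ell+\sum\log\omega(R))=O(\ell)$ in all. The Klein bottles used are disjoint, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We may assume $M\neq S^3$. Let $M_1,\ldots,M_r$ be the prime summands of $M$. By Lemma \ref{sum} and induction, there are tight epimorphisms $G_i\to\pi_1(M_i)$ with $\sum\ell(G_i)\leq\ell(G)$. Proposition \ref{prime} gives Klein twists $M_i'$ with $\ell(\pi_1(M'_i))\leq C\ell(G_i)$, where we take $M_i'=M_i$ if $\ell(G_i)=0$. Their connected sum, formed away from the Klein bottles, is a Klein twist of $M$. Presentation length is subadditive under free products, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Finitely many relators of $G$ suffice to attain the ranks of the abelianized relation matrix and of the Alexander matrix. So $G$ is a quotient of a finitely presented group with the same $b_1$ and with $\Delta\neq0$, and we may assume that $G$ is finitely presented. (For $b_1=1$ this is the observation of Jack Button recorded in \cite{AL}.)

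By Grushko's theorem, the number of prime summands of $M$ is at most the rank of $G$. By Lemma \ref{sum} and Proposition \ref{prime}, some Klein twist $M'$ of $M$ has empty or toral boundary, and a presentation whose size is bounded in terms of $G$. This leaves finitely many groups $\pi_1(M')$, and by (F) finitely many manifolds $M'$.
\end{proof}

\section{Conclusion}

The constant in Theorem \ref{linear} depends on the Margulis constant, and we have made no attempt to optimize it.

\begin{question}
Is $\ell(H)\leq\ell(G)$ whenever a knot group $G$ maps onto a knot group $H$?
\end{question}

By counting presentations, Proposition \ref{prime} shows that a finitely presented group $G$ with $b_1(G)=1$ maps onto at most $(\ell(G)+2)^{O(\ell(G))}$ knot groups. Our method does not decide which of the candidates are quotients, so it does not settle the algorithmic problem \cite[Question 10.2]{AL}.

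Finally, the condition $\Delta_G\neq0$ served to rule out intermediate quotients of negative Euler characteristic, and to bound the Thurston norm. It cannot be omitted, but we do not claim that every group with $\Delta_G=0$ violates the conclusion of Theorem \ref{main}.

\begin{question}
Which $n$-component links with vanishing Alexander polynomial have groups that map onto infinitely many $n$-component link groups?
\end{question}

\end{document}
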